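\documentclass{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}

\begin{document}
\title{Long free flights in aperiodic media.\\ Horizons without a lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place balls of a fixed radius at the points of a quasicrystal or of a stationary point process in $\R^d$, $d\ge2$, and start a particle from a random point in a random direction. We prove that it travels distance $t$ without a collision with probability $C/t+o(1/t)$. Up to a dimensional factor, $C$ is the expected total width of the infinite obstacle-free slabs through the starting point. In particular, there is a $1/t$ tail if and only if such slabs occur. The result holds for any stationary random open set of obstacles, provided that the distance to the nearest obstacle ball of some fixed radius has a finite $d$-th moment. The exponent $d$ cannot be lowered. The formula was previously known for periodic configurations, and its quasiperiodic case had been predicted from heuristics and simulations. We also extend the upper bound of Bourgain, Golse and Wennberg to all these media.
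\end{abstract}

\section{Introduction}

This paper determines the $1/t$ term in the distribution of free path lengths in media with no periodicity. We first describe the geometric problem and earlier work on it, and then its role in transport.

\subsection{The geometric problem}

Let $F(t)$ be the probability that a segment of length $t$, placed at random, meets no obstacle. For balls centered at Poisson points, $F$ decays exponentially. For small balls centered at lattice points, $F(t)$ has order $1/t$, by the theorems of Bourgain, Golse and Wennberg \cite{BGW98,GW00}. The slow decay is due to infinite slabs which contain no obstacle, called \emph{principal horizons}. Dettmann \cite{D12} conjectured that, for periodic configurations, the flights which stay in a single horizon of maximal dimension give the leading term of $F$. N\'andori, Sz\'asz and Varj\'u \cite{NSzV14} proved this for smooth convex scatterers. The planar case goes back to Bleher \cite{B92}.

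Much less is known between the Poisson case and the periodic one. Sz\'asz \cite{Sz08} asked about transport in quasiperiodic Lorentz gases, and Wennberg \cite{W12} studied their free paths numerically. Kraemer and Sanders \cite{KS13} observed that they can contain free channels. Kraemer, Schmiedeberg and Sanders \cite{KSS15} argued, with numerical support, that these channels govern the tail as they do in a crystal. The rigorous theory of Marklof and Str\"ombergsson \cite{MS14,MS24} covers quasicrystals and other point sets, but in a different regime, the Boltzmann--Grad limit in which the radius tends to zero. See \cite{D14} for a survey. To our knowledge the following question has remained open at fixed radius, even for cut-and-project sets.

\begin{quote}
In an aperiodic medium, do free slabs account for the whole $1/t$ tail of the free path length?
\end{quote}

We answer it affirmatively for stationary media in every dimension, under a moment condition whose exponent is optimal.

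In the periodic case, Kronecker's theorem places every free line in a free rational subspace, so long flights can be sorted by these subspaces. A general medium has no such algebraic structure. Its free directions might form a curved cone or a fractal set. Flights of length $t$ might also owe their existence to rare features which change with $t$ and leave no trace in the limit. Most of the proof consists in excluding these possibilities at order $1/t$.

\subsection{Motivation: anomalous transport}

Particles which have not yet collided contribute a multiple of $F(t)$ to the velocity autocorrelation. A tail $C/t$ therefore makes this part of the Green--Kubo integral diverge logarithmically. For planar periodic dispersing billiards with infinite horizon, the displacement satisfies a central limit theorem with the scaling $\sqrt{t\log t}$, and the horizons determine the covariance \cite{B92,SzV07}. Our result identifies the aperiodic media in which the same logarithmic term is present, and computes it. We make no claim about correlations after the first collision.

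Section \ref{sec:setup} contains the definitions and the two theorems. Section \ref{sec:avg} proves an averaging inequality and derives Theorem \ref{thm:upper} and some finiteness properties from it. Section \ref{sec:flat} contains the main step, the Flatness lemma. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:ex} we compute the constant for quasicrystals and disordered crystals, and show that neither the moment exponent nor the error term can be improved. Section \ref{sec:rem} collects further remarks.

\section{Setup and main results}\label{sec:setup}

\subsection{Stationary media}

\paragraph{Configurations}
Let $d\ge2$ and let $\Omega$ be the set of closed subsets of $\R^d$. An element $Q\in\Omega$ is the free region, and its complement is the union of the obstacles. We use the Fell topology: $Q_j\to Q$ if $\min\{1,\dist(\cdot,Q_j)\}$ converges locally uniformly to $\min\{1,\dist(\cdot,Q)\}$. Then $\Omega$ is compact and metrizable, and the translations $T_xQ=Q-x$ act continuously.

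\begin{Def}
A \emph{stationary medium} is a Borel probability measure $\PP$ on $\Omega$ which is invariant under every $T_x$. A subset of $\R^d$ is \emph{free} if it is contained in $Q$.
\end{Def}

We assume neither ergodicity nor isotropy, and the obstacles may have any shape. Expectation with respect to $\PP$ is denoted by $\EE$. All measures are completed, so projections of Borel sets are measurable.

\paragraph{The moment condition}
Fix $\rho>0$ and put
\[
r(Q)=\inf\{|z| : \dist(z,Q)\ge\rho\}.
\]
Our only hypothesis is that, for some $\rho$,
\begin{equation}\label{eq:A}
\EE\, r^d<\infty .
\end{equation}
If the obstacles are open balls of radius $\rho$, then $r$ is at most the distance from the origin to the nearest center. So \eqref{eq:A} holds for every invariant measure on the hull of a Delone set of centers, for instance the vertex set of a Penrose tiling.

\paragraph{The tail of the free path}
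Let $\sigma$ be the uniform probability measure on $S^{d-1}$ and let $[x,y]$ denote the segment from $x$ to $y$. We study
\[
F(t)=(\PP\times\sigma)\{(Q,\theta) : [0,t\theta]\subset Q\}.
\]
To condition on starting outside the obstacles, divide by $\PP(0\in Q)$.

\paragraph{Notation}
We write $B_L$ for the closed ball of radius $L$ about the origin, $A^\varepsilon$ for the closed $\varepsilon$-neighborhood of $A$, $|A|$ for Lebesgue measure and $\mathcal H^m$ for Hausdorff measure. For a unit vector $n$, the variable $\theta\cdot n$ has density $c_d(1-u^2)^{(d-3)/2}$ under $\sigma$, where
\[
c_d=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d-1)/2)} .
\]

\subsection{Horizons}

For $n\in S^{d-1}$ and $L>0$, let
\begin{align*}
Y_n(Q)&=\bigl\{y\in\R : \{x: x\cdot n=y\}\subset Q\bigr\},\\
\mathcal N_L(Q)&=\{n\in S^{d-1} : Y_n(Q)\cap[-L,L]\ne\emptyset\}.
\end{align*}
The closed set $Y_n(Q)$ lists the free hyperplanes with normal $n$. The set $\mathcal N_L(Q)$ consists of the normals of the free hyperplanes meeting $B_L$.

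\begin{Def}
A \emph{principal horizon} of $Q$ is a slab $\{x : x\cdot n\in J\}$, where $J$ is a connected component of $Y_n(Q)$ of positive length. We denote by $w_n(Q)$ the length of the component of $Y_n(Q)$ containing $0$, and set $w_n(Q)=0$ if $0\notin Y_n(Q)$.
\end{Def}

The name is taken from \cite{D12}. In a sum marked $\sum'$, each pair of opposite vectors is counted once.

\subsection{Main results}

\begin{thm}\label{thm:upper}
There is a constant $C_d$, depending only on $d$, such that for every stationary medium and all $\rho,t>0$,
\[
F(t)\le C_d\,\frac{\EE(\rho+r)^d}{\rho^{d-1}\,t}.
\]
\end{thm}

For balls centered at the points of $\Z^d$, this is the upper bound of \cite{BGW98}.

\begin{thm}\label{thm:main}
For every stationary medium satisfying \eqref{eq:A},
\begin{equation}\label{eq:main}
\lim_{t\to\infty}tF(t)=c_d\,\EE\sum\nolimits'_{n} w_n(Q)<\infty .
\end{equation}
The sum has almost surely only finitely many nonzero terms. Moreover, the probability that $[0,t\theta]$ is free but lies in no principal horizon is $o(1/t)$.
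\end{thm}

\noindent{\bf Remark.} By stationarity, the limit in \eqref{eq:main} is positive exactly when $Q$ has a principal horizon with positive probability.

\medskip

Both statements are invariant under scaling. In Sections \ref{sec:avg}--\ref{sec:proof} we assume \eqref{eq:A} with $\rho=3$.

\section{Averaging, non-concentration and finiteness lemmas}\label{sec:avg}

\subsection{The averaging lemma}

For a bounded function $u$ on $\Omega\times S^{d-1}$, put
\[
A_tu(Q,\theta)=\frac1t\int_0^t u(T_{s\theta}Q,\theta)\,ds .
\]
Functions on $\Omega$ are regarded as functions which do not depend on $\theta$.

A function may be changed inside the obstacles without changing its average along a free segment. We use this freedom to cancel its low frequencies, and then estimate the average in $L^2$. The $L^2$ estimate is the one behind velocity averaging \cite{GLPS88}. Fourier estimates for line averages were applied to periodic free paths in \cite{BGW98}. We state the lemma for subspaces because we shall also apply it to planar sections.

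\begin{Lem}[Averaging]\label{lem:avg}
Let $E\subset\R^d$ be a linear subspace of dimension $m\ge2$, and let $\sigma_E$ be the uniform probability measure on its unit sphere. Let $0<\delta\le1$ and $\kappa\ge0$, and let $\varphi$ be a smooth even probability density on $E$ supported in $B_\delta$. Suppose that $g:\Omega\to[0,1]$ and $z:\Omega\to E$ are measurable and that
\[
\dist(z(Q),Q)>\delta+\kappa\quad\text{whenever }g(Q)>0 .
\]
Put $G(Q)=\int_E g(T_xQ)\varphi(x)\,dx$. Then, for all $t>0$,
\[
t\int \EE\bigl[\one\{[0,t\theta]\subset Q^\kappa\}\,(A_tG)^2\bigr]\,d\sigma_E(\theta)
\le C\,\EE\bigl[g\,(1+|z|)^m\bigr],
\]
where $C$ depends only on $m$ and $\varphi$.
\end{Lem}

\begin{proof}
Replacing $g$ by $g\one\{|z|\le M\}$ and letting $M\to\infty$ by monotone convergence, we may assume that $z$ is bounded. Write $\psi_z=\varphi-\varphi(\cdot-z)$ and define
\[
f(y)=\int_E g(T_xQ)\,\psi_{z(T_xQ)}(y-x)\,dx,\qquad y\in E .
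\]
This is a bounded continuous stationary field on $E$. If $g(T_xQ)>0$, the support of $\varphi(\cdot-x-z(T_xQ))$ misses $Q^\kappa$. Hence
\begin{equation}\label{eq:fG}
f(y)=G(T_yQ)\qquad\text{for }y\in E\cap Q^\kappa .
\end{equation}

Let $c(x)=\EE f(0)f(x)=\int e^{i\xi\cdot x}d\nu(\xi)$, where $\nu$ is the spectral measure. Since $\min\{1,4/u^2\}\le5/(1+u^2)$,
\[
\EE\Bigl(\frac1t\int_0^tf(s\theta)\,ds\Bigr)^2
\le\int\frac{5\,d\nu(\xi)}{1+t^2(\xi\cdot\theta)^2}
=\frac5{2t}\int_\R e^{-|s|/t}c(s\theta)\,ds .
\]
Integrate over $\theta$ and use \eqref{eq:fG}. The quantity to be estimated is at most a dimensional constant times
\[
I=\int_EK(x)c(x)\,dx,\qquad K(x)=e^{-|x|/t}|x|^{1-m}.
\]
We insert the definition of $f$ and translate the first of the two base points to the origin. All integrals converge absolutely, and stationarity gives
\[
I=\EE\int_E g(Q)\,g(T_xQ)\,\Psi\bigl(x,z(Q),z(T_xQ)\bigr)\,dx,
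\]
where, with $K_\varphi=\varphi*\varphi*K$,
\begin{align*}
\Psi(x,z,z')&=\iint\psi_z(y)K(y'-y)\psi_{z'}(y'-x)\,dy\,dy'\\
&=K_\varphi(x)-K_\varphi(x-z)-K_\varphi(x+z')+K_\varphi(x-z+z').
\end{align*}

Uniformly in $t$, we have $|K_\varphi|\le C$ everywhere and $|\nabla^2K_\varphi(x)|\le C|x|^{-m-1}$ for $|x|\ge4$. Let $a=1+\max\{|z|,|z'|\}$. Since $\Psi$ is a second difference, $|\Psi|\le Ca^2|x|^{-m-1}$ for $|x|\ge8a$. Therefore
\[
|\Psi(x,z,z')|\le C\bigl(h_{1+|z|}(x)+h_{1+|z'|}(x)\bigr),\qquad
h_a(x)=\min\{1,(a/|x|)^{m+1}\}.
\]
In the first term we bound $g(T_xQ)$ by $1$, and in the second we bound $g(Q)$ by $1$. Stationarity and $\int_Eh_a=Ca^m$ now give $I\le C\,\EE[g(1+|z|)^m]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Take $E=\R^d$ and $\delta=\kappa=1$, and fix $\varphi$. On the invariant set $\{r<\infty\}$, which has full measure, let $z(Q)$ be the first point of a fixed dense sequence with $\dist(z,Q)>2$ and $|z|<r(Q)+1$. Taking $g=1$ on this set, we obtain
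\begin{equation}\label{eq:fat}
t\,(\PP\times\sigma)\{[0,t\theta]\subset Q^1\}\le C\,\EE(1+r)^d .
\end{equation}
Since $Q\subset Q^1$, the theorem follows.
\end{proof}

\subsection{The medium seen from a long flight}

Define a measure $\mu_t$ on $\Omega\times S^{d-1}$ by
\[
\mu_t(u)=t\int\EE\bigl[\one\{[0,t\theta]\subset Q\}\,A_tu\bigr]\,d\sigma(\theta).
\]
It describes the medium seen from a uniformly chosen point of a free segment of length $t$. Its total mass $tF(t)$ is bounded by Theorem \ref{thm:upper}.

The next lemma says that long flights cannot concentrate near rare features of the medium. Let $\PP^*$ be the finite measure $(1+r)^d\,d\PP$, which has the same null sets as $\PP$. From now on constants may depend on the medium.

\begin{Lem}[Non-concentration]\label{lem:nc}
Let $g:\Omega\to[0,1]$ be measurable and $G(Q)=\int_{\R^d}g(T_xQ)\varphi(x)\,dx$. Then, for all $t>0$,
\begin{equation}\label{eq:nc}
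\mu_t(G)\le C\Bigl(\int g\,d\PP^*\Bigr)^{1/2}.
\end{equation}
In particular, if $A,A'\subset\Omega$ are measurable and $T_xA\subset A'$ for all $x\in B_1$, then
\begin{equation}\label{eq:ncsets}
\mu_t(A\times S^{d-1})\le C\,\PP^*(A')^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\mu_t(G)^2\le tF(t)\cdot t\int\EE\bigl[\one\{[0,t\theta]\subset Q\}(A_tG)^2\bigr]d\sigma .
\]
Apply Theorem \ref{thm:upper} to the first factor and Lemma \ref{lem:avg}, with the same $z$ as above, to the second. For \eqref{eq:ncsets} take $g=\one_{A'}$, so that $G=1$ on $A$.
\end{proof}

\subsection{Fattening and finiteness}

For a closed ball $B$, let $D_B(Q)\subset S^{d-1}$ be the compact set of directions of free lines meeting $B$. A free line need not survive any perturbation, but it has room around it in $Q^1$. This device of fattening the free region was used for periodic scatterers in \cite{NSzV14}.

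\begin{Lem}[Finiteness]\label{lem:fin}
\begin{enumerate}
\item[(i)] Almost surely, $\mathcal H^{d-2}(D_B(Q))<\infty$ for every ball $B$.
\item[(ii)] $\EE\,\#\mathcal N_L(Q)<\infty$ for every $L$.
\item[(iii)] Almost surely, $Q$ contains no half-space.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $D=D_{B_L}(Q)$, and let $D(t)$ be its closed $1/(2t)$-neighborhood in the sphere. Suppose that $x+\R\theta\subset Q$ with $x\in B_L$. If $|y-x|\le1/2$ and $|\theta'-\theta|\le1/(2t)$, then $[y,y+t\theta']\subset Q^1$. Consequently
\[
|B_{1/2}|\,\sigma(D(t))\le\int_{B_{L+1}}\sigma\{\theta' : [y,y+t\theta']\subset Q^1\}\,dy .
\]
By \eqref{eq:fat} and Fatou's lemma, the variable $M_L=\liminf_{j\to\infty}j\,\sigma(D(j))$ has finite expectation.

A maximal $1/j$-separated subset of $D$ has at most $Cj^{d-1}\sigma(D(j))$ points, and the balls of radius $1/j$ about them cover $D$. Thus $\mathcal H^{d-2}(D)\le CM_L$, which proves (i).

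Each pair $\pm n\in\mathcal N_L(Q)$ contributes the great subsphere $n^\perp\cap S^{d-1}$ to $D$. Distinct subspheres intersect in $\mathcal H^{d-2}$-null sets, so $\#\mathcal N_L\le CM_L$. This proves (ii).

If $Q$ contains a half-space, then for every $s$ the set $\{x : r(T_xQ)>s\}$ has lower density at least $1/2$. By stationarity and Fatou's lemma, this event has probability at most $2\PP(r>s)$. Let $s\to\infty$.
\end{proof}

\section{The Flatness lemma}\label{sec:flat}

Since $\Omega\times S^{d-1}$ is compact and the $\mu_t$ have bounded mass, every sequence of times has a subsequence along which $\mu_t$ converges weakly.

\begin{Lem}[Flatness lemma]\label{lem:flat}
Suppose that $t_k\to\infty$ and $\mu_{t_k}\to\mu$ weakly. Then, for $\mu$-almost every $(Q,\theta)$:
\begin{enumerate}
\item[(i)] the line $\R\theta$ lies in a free hyperplane;
\item[(ii)] all free hyperplanes parallel to $\theta$ are parallel to each other.
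\end{enumerate}
\end{Lem}

We need two standard results of geometric measure theory \cite[Chapters 15 and 18]{M95}. Let $m\ge1$, and let $D\subset\R^{m+1}$ be a Borel set with $\mathcal H^m(D)<\infty$.
\begin{itemize}
\item $D$ is the union of an $\mathcal H^m$-null set, a purely $m$-unrectifiable Borel set, and Borel subsets of countably many $m$-dimensional $C^1$ submanifolds.
\item (Besicovitch--Federer projection theorem.) If $D$ is purely $m$-unrectifiable, its orthogonal projection to almost every hyperplane is $\mathcal H^m$-null. Equivalently, almost every line misses $D$.
\end{itemize}
An $\mathcal H^m$-null set is also missed by almost every line.

\begin{proof}[Proof of Lemma \ref{lem:flat}]
The argument has five steps.

\paragraph{First properties of the limit}
Let $\Phi_s(Q,\theta)=(T_{s\theta}Q,\theta)$. For bounded $u$ we have
\[
|\mu_t(u\circ\Phi_s)-\mu_t(u)|\le2|s|\,\|u\|_\infty F(t),
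\]
so $\mu$ is $\Phi_s$-invariant. Each $\mu_t$ is carried by the closed set $\{0\in Q\}$, and hence so is $\mu$. By invariance, $\R\theta\subset Q$ for $\mu$-almost every $(Q,\theta)$. This proves the lemma for $d=2$, and we assume $d\ge3$ from now on.

For continuous $g$, the function $G$ in \eqref{eq:nc} is continuous, so \eqref{eq:nc} holds for $\mu$. By regularity of Borel measures, the measure $g\mapsto\mu(G)$ on $\Omega$ is absolutely continuous with respect to $\PP$. In particular, every translation-invariant $\PP$-null set is $\mu$-null. Thus the conclusion of Lemma \ref{lem:fin}(i) holds $\mu$-almost everywhere.

\paragraph{A measure of flatness}
For a linear hyperplane $H$, let $\Delta(Q,H)$ be the integral of $\min\{1,\dist(y,Q)\}$ against the standard Gaussian measure on $H$. Put
\[
\Delta(Q,\theta)=\min_{H\ni\theta}\Delta(Q,H).
\]
Both functions are continuous, and $\Delta(Q,H)=0$ if and only if $H\subset Q$. Call a free oriented line $x+\R\theta$ \emph{asymptotically flat} if
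\[
\Delta(T_{x+s\theta}Q,\theta)\to0\qquad(s\to+\infty).
\]

Let $\gamma$ be the rotation-invariant probability measure on the two-dimensional linear subspaces $\Pi\subset\R^d$. Let $\mathcal E$ be the set of pairs $(Q,\Pi)$ such that some unit vector $\theta\in\Pi$ has one of the following properties:
\begin{itemize}
\item it is the direction of a free line which is not asymptotically flat;
\item it is parallel to two non-parallel free hyperplanes.
\end{itemize}
The set $\mathcal E$ is a projection of a Borel set, and it is invariant under translations of $Q$.

\paragraph{The set $\mathcal E$ is null for $\PP\times\gamma$}
Fix $Q$ such that all the sets $D_B(Q)$ have finite $\mathcal H^{d-2}$ measure and all the sets $\mathcal N_L(Q)$ are finite. Call $\theta\in D_B(Q)$ a \emph{flat point} of $D_B(Q)$ if there is a $(d-2)$-dimensional subspace $V\subset\theta^\perp$ such that
\begin{equation}\label{eq:flatpoint}
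\dist(\theta+hv,D_B(Q))=o(h)\quad\text{as }h\downarrow0,\qquad\text{for every }v\in V .
\end{equation}
If $M$ is a $(d-2)$-dimensional $C^1$ submanifold of the sphere, then every Lebesgue density point of $D_B(Q)\cap M$ in $M$ is flat, with $V$ the tangent space of $M$.

Cover the sphere by finitely many small caps. Central projection maps each cap diffeomorphically into $\R^{d-1}$, takes great circles to lines, and preserves null sets of such circles. The two results quoted above, with $m=d-2$, show that $\gamma$-almost every $\Pi$ meets $D_B(Q)$ only in flat points. We may require this simultaneously for all balls $B$ with rational center and radius. The directions parallel to two non-parallel free hyperplanes form a countable union of spheres of dimension $d-3$, and almost every $\Pi$ misses them too.

Take such a $\Pi$ and a free line $x+\R\theta$ with $\theta\in\Pi$. Given a rational $\varepsilon>0$, choose a rational ball $B\ni x$ of radius $\varepsilon$. Let $V$ be as in \eqref{eq:flatpoint} and put $H=V\oplus\R\theta$. For $y=v+u\theta\in H$ we have
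\[
x+s\theta+y=x+(s+u)\Bigl(\theta+\frac v{s+u}\Bigr).
\]
By \eqref{eq:flatpoint}, the vector in parentheses is within $o(1/s)$ of the direction of a free line meeting $B$. Hence
\[
\limsup_{s\to\infty}\dist(x+s\theta+y,Q)\le2\varepsilon\qquad\text{for every }y\in H .
\]
It follows that $\limsup_{s\to\infty}\Delta(T_{x+s\theta}Q,\theta)\le2\varepsilon$. As $\varepsilon$ is arbitrary, the line is asymptotically flat. Lemma \ref{lem:fin} and Fubini's theorem give
\begin{equation}\label{eq:Enull}
(\PP\times\gamma)(\mathcal E)=0 .
\end{equation}

\paragraph{Planar sections}
We now transfer \eqref{eq:Enull} to $\mu$. Let $\gamma_\theta$ be the uniform probability measure on the planes containing $\theta$, so that
\[
d\sigma(\theta)\,d\gamma_\theta(\Pi)=d\gamma(\Pi)\,d\sigma_\Pi(\theta).
\]
Put $d\tilde\mu_t=d\mu_t\,d\gamma_\theta$ and $d\tilde\mu=d\mu\,d\gamma_\theta$. Then $\tilde\mu_{t_k}\to\tilde\mu$ weakly. For an integer $j\ge1$, consider the open set
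\[
U_j=\{(Q,\Pi) : \dist(z,Q)>1/j\text{ for some }z\in\Pi\text{ with }|z|<j\}.
\]
Fix a smooth radial probability density $\varphi_j$ on the plane, supported in the disc of radius $1/j$. Let $g(Q,\Pi)\in[0,1]$ be continuous and vanish outside $U_j$. Define the continuous function
\[
G(Q,\Pi)=\int_\Pi g(T_xQ,\Pi)\varphi_j(x)\,dx .
\]
For each fixed $\Pi$, Lemma \ref{lem:avg} applies with $E=\Pi$, $\delta=1/j$, $\kappa=0$ and $|z|<j$, where $z$ is selected from a dense sequence in $\Pi$. Its constant does not depend on $\Pi$. Integrating over $\Pi$ and then using the Cauchy--Schwarz inequality, we get
\[
\tilde\mu_t(G)^2\le tF(t)\cdot C_j\int g\,d(\PP\times\gamma).
\]
We let $t=t_k\to\infty$. The measure $\lambda_j$ defined by $\lambda_j(g)=\tilde\mu(G)$ is then absolutely continuous on $U_j$ with respect to $\PP\times\gamma$. By \eqref{eq:Enull}, $\lambda_j(\mathcal E\cap U_j)=0$.

Suppose that $(Q,\Pi)\in\mathcal E$ and $\Pi\not\subset Q$. Then, for all large $j$, we have $(T_xQ,\Pi)\in\mathcal E\cap U_j$ for every $x\in\Pi\cap B_1$. It follows that
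\[
\tilde\mu\{(Q,\Pi)\in\mathcal E,\ \Pi\not\subset Q\}=0 .
\]

The event $\{\Pi\subset Q\}$ is also $\tilde\mu$-null. Indeed, if the free planes through $\theta$ have positive $\gamma_\theta$-measure, then $\sigma(D_{B_1}(Q))>0$. This is impossible $\mu$-almost everywhere, by the first step. We conclude that $(Q,\Pi)\notin\mathcal E$ for $\tilde\mu$-almost every $(Q,\theta,\Pi)$.

\paragraph{Conclusion}
For $\mu$-almost every $(Q,\theta)$ there is therefore a plane $\Pi\ni\theta$ with $(Q,\Pi)\notin\mathcal E$. This gives (ii), and shows that the free line $\R\theta$ is asymptotically flat. By invariance and bounded convergence,
\[
\mu(\Delta)=\lim_{s\to\infty}\mu(\Delta\circ\Phi_s)=0 ,
\]
which is (i).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\mathcal C=c_d\,\EE\sum'_nw_n$. By Lemma \ref{lem:fin}, almost surely all the $w_n$ are finite and only finitely many are nonzero. Let $F_{\rm hor}(t)\le F(t)$ be the probability that $[0,t\theta]$ lies in a principal horizon. It suffices to prove
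\begin{equation}\label{eq:two}
\liminf_{t\to\infty}tF_{\rm hor}(t)\ge\mathcal C
\qquad\text{and}\qquad
\limsup_{t\to\infty}tF(t)\le\mathcal C .
\end{equation}
The finiteness of $\mathcal C$ then follows from Theorem \ref{thm:upper}.

\subsection{Lower estimate}

Fix a typical $Q$, and let $\{x : x\cdot n_i\in J_i\}$ be the finitely many principal horizons containing the origin. Their normals are pairwise non-parallel. The segment $[0,t\theta]$ lies in the $i$-th horizon exactly when $\theta$ belongs to
\[
\Theta_i(t)=\{\theta : t\,\theta\cdot n_i\in J_i\}.
\]
We have $t\,\sigma(\Theta_i(t))\to c_d|J_i|$, while $\sigma(\Theta_i(t)\cap\Theta_j(t))=O(t^{-2})$ for $i\ne j$. Therefore
\[
t\,\sigma\Bigl(\bigcup_i\Theta_i(t)\Bigr)\longrightarrow c_d\sum\nolimits'_nw_n(Q).
\]
Fatou's lemma gives the first inequality in \eqref{eq:two}.

\subsection{Upper estimate}

Choose $t_k\to\infty$ along which $tF(t)$ tends to its upper limit and $\mu_t$ converges weakly to some $\mu$. We first show that most points of a long flight are close to a free hyperplane. We then show that these hyperplanes have a common normal, and count the resulting flights.

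Fix $L>2$ and $0<\varepsilon<1$. For $\eta>0$, call $(Q,\theta)$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(a)] Some free hyperplane meets $B_\varepsilon$ and has a unit normal $n$ with $|\theta\cdot n|\le\eta$.
\item[(b)] All free hyperplanes which meet $B_{L+1}$ and have a unit normal $n$ with $|\theta\cdot n|\le\eta$ are parallel.
\end{enumerate}
Let $\mathcal I$ be the set of pairs which are not regular.

\begin{Lem}\label{lem:reg}
There is an $\eta>0$ such that $\limsup_k\mu_{t_k}(\mathcal I)\le\varepsilon^2$.
\end{Lem}

\begin{proof}
We start with (b). Let $A_\alpha$ be the set of $Q$ having two free hyperplanes which meet $B_{L+1}$ and form an angle in $(0,\alpha)$. Define $A'_\alpha$ in the same way with $B_{L+2}$. Since $\mathcal N_{L+2}$ is almost surely finite, $\PP^*(A'_\alpha)\to0$ as $\alpha\to0$. By \eqref{eq:ncsets} we can fix $\alpha$ so that $\mu_t(A_\alpha\times S^{d-1})\le\varepsilon^2/2$ for all $t$.

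If (b) fails and $Q\notin A_\alpha$, then two free hyperplanes meet $B_{L+1}$, form an angle at least $\alpha$, and satisfy $|\theta\cdot n|\le\eta$. This condition defines a closed set $X_\eta$ of pairs $(Q,\theta)$. By compactness $\bigcap_{\eta>0}X_\eta=X_0$, and $\mu(X_0)=0$ by Lemma \ref{lem:flat}(ii). Fix $\eta$ with $\mu(X_\eta)\le\varepsilon^2/2$. Since $X_\eta$ is closed, $\limsup_k\mu_{t_k}(X_\eta)\le\varepsilon^2/2$.

It remains to show that, for this $\eta$, condition (a) fails on a set whose $\mu_{t_k}$-measure tends to zero. Let $Z_\delta$ be the set of $Q$ for which there is a linear hyperplane $H$ such that $\Delta(Q,H)\le\delta$, but no free hyperplane meeting $B_\varepsilon$ forms an angle at most $\eta$ with $H$. Put $Z'_\delta=\bigcup_{x\in B_1}T_xZ_\delta$.

The sets $Z'_\delta$ decrease to the empty set as $\delta\downarrow0$. Otherwise there are $Q$, $x_j\in B_1$ and $\delta_j\to0$ with $T_{x_j}Q\in Z_{\delta_j}$, witnessed by hyperplanes $H_j$. Along a subsequence, $x_j\to x$ and $H_j\to H$. Then $\Delta(T_xQ,H)=0$, so $x-x_j+H$ is free in $T_{x_j}Q$. For large $j$ this contradicts the choice of $H_j$.

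By \eqref{eq:ncsets}, $\sup_t\mu_t(Z_\delta\times S^{d-1})\to0$ as $\delta\to0$. If (a) fails, then $Q\in Z_\delta$ or $\Delta(Q,\theta)\ge\delta$. The latter condition defines a closed set, which is $\mu$-null by Lemma \ref{lem:flat}(i). Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\paragraph{Two auxiliary events}
Fix $\eta$ as in Lemma \ref{lem:reg}. The first event says that the origin is next to something resembling a wide slab:
\[
W=\bigl\{Q : |[0,L]\setminus Y_n(Q)^\varepsilon|\le\varepsilon\text{ for some }n\in\mathcal N_1(Q)\bigr\}.
\]
For every $x\in B_1$, the set $T_xW$ is contained in
\[
W'_{L,\varepsilon}=\bigl\{Q : |[1,L-1]\setminus Y_n(Q)^\varepsilon|\le\varepsilon\text{ for some }n\in\mathcal N_2(Q)\bigr\}.
\]

For $b\in\R$, let $J_b$ be the closed interval with endpoints $0$ and $b$, and set
\[
R_n(Q)=\{b\in[-2L,2L] : |J_b\setminus Y_n(Q)^\varepsilon|\le\varepsilon\}.
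\]
The second event says that the flight is nearly contained in one slab:
\[
\mathcal S_t=\{(Q,\theta) : t\,\theta\cdot n\in R_n(Q)\text{ for some }n\in\mathcal N_{L+1}(Q)\}.
\]

\begin{Lem}\label{lem:seg}
If $[0,t\theta]\subset Q$ and $(Q,\theta)\notin\mathcal S_t$, then
\[
1\le(1+4L/\varepsilon)\,A_t\one_{\mathcal I}(Q,\theta)+A_t\one_W(Q,\theta).
\]
\end{Lem}

\begin{proof}
Let $\mathcal B=\{s\in[0,t] : \Phi_s(Q,\theta)\in\mathcal I\}$. Let $\mathcal B^*$ be the union of the intervals $I\subset[0,t]$ with $|I\cap\mathcal B|>\frac\varepsilon{2L}|I|$. The Hardy--Littlewood maximal inequality gives $|\mathcal B^*|\le(4L/\varepsilon)|\mathcal B|$. If the asserted inequality fails, there is therefore a time
\[
s_0\in[0,t]\setminus(\mathcal B\cup\mathcal B^*)\qquad\text{with}\qquad T_{s_0\theta}Q\notin W .
\]
By (a), some free hyperplane $H$ passes within $\varepsilon$ of $s_0\theta$ and has a normal $n$ with $|\theta\cdot n|\le\eta$. Consider the intervals
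\[
I=\{s\in[0,t] : |(s-s_0)\,\theta\cdot n|\le L\},\qquad J=\{s\,\theta\cdot n : s\in I\}.
\]

Let $s\in I\setminus\mathcal B$. Then $H$ passes within $L+1$ of $s\theta$. By (b), the free hyperplane given by (a) at time $s$ is parallel to $H$. Hence $s\,\theta\cdot n\in Y_n(Q)^\varepsilon$. Since $s_0\in I\setminus\mathcal B^*$ and $|J|\le2L$, we obtain
\begin{equation}\label{eq:J}
|J\setminus Y_n(Q)^\varepsilon|\le\frac\varepsilon{2L}|J|\le\varepsilon .
\end{equation}

Suppose that $I\ne[0,t]$. After changing the sign of $n$ if necessary, $J$ contains $s_0\theta\cdot n+[0,L]$. Then \eqref{eq:J} says that $T_{s_0\theta}Q\in W$, which was excluded. So $I=[0,t]$. It follows that $n\in\mathcal N_{L+1}(Q)$ and that $J=J_b$ with $b=t\,\theta\cdot n$ and $|b|\le2L$. Now \eqref{eq:J} gives $(Q,\theta)\in\mathcal S_t$, a contradiction.
\end{proof}

\paragraph{End of the proof}
Integrating Lemma \ref{lem:seg} yields
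\[
tF(t)\le t\,(\PP\times\sigma)(\mathcal S_t)+(1+4L/\varepsilon)\,\mu_t(\mathcal I)+\mu_t(W\times S^{d-1}).
\]
The density of $\theta\cdot n$ is $c_d+o(1)$ uniformly on $[-2L/t,2L/t]$. We let $t=t_k\to\infty$ and use Lemma \ref{lem:reg} and \eqref{eq:ncsets}:
\begin{equation}\label{eq:final}
\limsup_{t\to\infty}tF(t)\le
c_d\,\EE\sum\nolimits'_{n\in\mathcal N_{L+1}}|R_n(Q)|+5L\varepsilon+C\,\PP^*(W'_{L,\varepsilon})^{1/2}.
\end{equation}
The constant $C$ does not depend on $L$ or $\varepsilon$.

Let $\varepsilon\downarrow0$ with $L$ fixed. Because $Y_n$ is closed, a nondegenerate interval $J$ satisfies $|J\setminus Y_n^\varepsilon|\le\varepsilon$ for all $\varepsilon$ only if $J\subset Y_n$. So $|R_n(Q)|$ decreases to a limit which is at most $w_n(Q)$. The sum in \eqref{eq:final} is bounded by $4L\,\#\mathcal N_{L+1}$, which is integrable by Lemma \ref{lem:fin}(ii). The limit of the first term is therefore at most $\mathcal C$.

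Since $\mathcal N_2$ is almost surely finite, $W'_{L,\varepsilon}$ decreases, up to a null set, to
\[
W'_L=\{Q : [1,L-1]\subset Y_n(Q)\text{ for some }n\in\mathcal N_2(Q)\}.
\]
Thus $\limsup tF(t)\le\mathcal C+C\,\PP^*(W'_L)^{1/2}$. The sets $W'_L$ decrease with $L$, and almost every $Q$ in their intersection contains a half-space. By Lemma \ref{lem:fin}(iii), $\PP^*(W'_L)\to0$. This proves the second inequality in \eqref{eq:two}, and with it Theorem \ref{thm:main}. \qed

\section{Examples}\label{sec:ex}

\paragraph{Example 1: Quasicrystals.}
Let $\mathcal L\subset\R^d\times\R^m$ be a lattice whose projection to $\R^m$ is dense, and let $\mathcal W\subset\R^m$ be nonempty, bounded, open and convex. Choose $\omega$ uniformly in the torus $\R^{d+m}/\mathcal L$. Place an open ball of radius $\rho$ at each point of the cut-and-project set
\[
\{p\in\R^d : (p,u)\in\mathcal L-\omega\text{ for some }u\in\mathcal W\}.
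\]
Then $x$ is covered exactly when $\omega+(x,0)\in\mathcal L+\mathcal K$, where $\mathcal K=\{|p|<\rho\}\times(-\mathcal W)$. The $\R^d$-action on the torus is minimal, so $r$ is bounded and Theorem \ref{thm:main} applies.

For $\xi=(\xi_\parallel,\xi_\perp)$ in the dual lattice $\mathcal L^*$, the set $\xi\cdot\mathcal K$ is an open interval of length
\[
h(\xi)=2\rho|\xi_\parallel|+\sup_{u,u'\in\mathcal W}\xi_\perp\cdot(u-u')
\]
whenever $\xi\ne0$. The density assumption implies $\xi_\parallel\ne0$ for such $\xi$. Suppose that linearly independent vectors of $\mathcal L^*$ never have parallel components $\xi_\parallel$. This holds for almost every lattice. We claim that
\begin{equation}\label{eq:qc}
\lim_{t\to\infty}tF(t)=c_d\sum\nolimits'_{\xi\in\mathcal L^*\ \rm primitive}\frac{(1-h(\xi))_+^2}{|\xi_\parallel|}.
\end{equation}

The closure of $n^\perp\times\{0\}$ in the torus is the annihilator of $\{\xi\in\mathcal L^* : \xi_\parallel\in\R n\}$. If this group is trivial, no hyperplane with normal $n$ is free. Otherwise it is generated by a primitive vector $\xi$, and $x+n^\perp$ is free exactly when
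\[
\xi\cdot\omega+\xi_\parallel\cdot x\notin\xi\cdot\mathcal K+\Z .
\]
The corresponding horizons have width $(1-h(\xi))_+/|\xi_\parallel|$ and contain the origin with probability $(1-h(\xi))_+$. This proves \eqref{eq:qc}.

The sum has finitely many nonzero terms because $h$ is a norm. It is positive for all small $\rho$, since Minkowski's theorem gives nonzero vectors $\xi$ with arbitrarily small $\xi_\perp$. No Diophantine condition is involved. The assumption on parallel components was used only to evaluate \eqref{eq:main}. For $m=0$ we recover the principal horizon formula of \cite{D12,NSzV14}.

\paragraph{Example 2: A crystal with vacancies and displacements.}
Take a uniformly translated lattice $\mathcal L\subset\R^d$. Keep each site independently with probability $q>0$. Move the retained sites by independent, identically distributed vectors whose law has support $B_a$, $a\ge0$, and center open balls of radius $\rho$ at the resulting points. All moments of $r$ are finite.

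Almost surely, the free hyperplanes are exactly those at distance at least $\rho+a$ from all lattice sites. To see this, let $H$ pass closer than $\rho+a$ to some site. By almost periodicity there is an integer $j>1/\rho$ such that, for all large $s$, at least $s^{d-1}/j$ sites of $B_s$ lie within $\rho+a-1/j$ of $H$. Inside $B_{2s}$, the hyperplane $H$ is within $1/(4j)$ of a member $H'$ of a fixed family of polynomially many hyperplanes. Each of these sites independently has probability at least some $p_j>0$ of producing a center within $\rho-1/(2j)$ of $H'$, and such a ball meets $H$. A union bound over $H'$ and the Borel--Cantelli lemma, for each $j$ and integer $s$, prove the claim.

Consequently
\[
\lim_{t\to\infty}tF(t)=c_d\sum\nolimits'_{\xi\in\mathcal L^*\ \rm primitive}\frac{(1-2(\rho+a)|\xi|)_+^2}{|\xi|}.
\]
The constant is independent of $q$, and depends on the displacement law only through its support.

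\paragraph{Example 3: The exponent in \eqref{eq:A} cannot be lowered.}
Choose $\lambda$ uniformly in $(0,1)$, and then center unit balls at the points of a Poisson process of intensity $\lambda$. Write $v_m$ for the volume of the unit ball in $\R^m$. With $\rho=1$,
\[
\PP(r>s)\le\int_0^1e^{-\lambda v_ds^d}d\lambda\le\frac1{v_ds^d},
\]
so $\EE r^p<\infty$ for every $p<d$. Given $\lambda$, the tail is exponential, and Theorem \ref{thm:main} shows that there is almost surely no principal horizon. Nevertheless
\[
F(t)=\int_0^1e^{-\lambda(v_{d-1}t+v_d)}\,d\lambda\sim\frac1{v_{d-1}\,t}.
\]

\paragraph{Example 4: The error term cannot be improved.}
Start with balls of radius $1/4$ centered at $\Z^d$. For a large integer $N$, add as obstacles the open unit neighborhoods of the hyperplanes $\{x_i\in N\Z\}$, $1\le i\le d$. Translate the result uniformly modulo $N\Z^d$. This medium has no free line, and $r$ is bounded independently of $N$. Flights of length $N/10$ which start in the central part of a cell do not reach the added walls, so $F(N/10)\ge c/N$.

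Now choose $N=N_k$ with probability $2^{-k}$. The resulting medium satisfies \eqref{eq:A} and has no horizon, while $tF(t)\ge c'2^{-k}$ at $t=N_k/10$. The $N_k$ may grow arbitrarily fast. Hence there is no general rate of convergence in \eqref{eq:main}, even for bounded $r$.

\section{Concluding remarks}\label{sec:rem}

\begin{enumerate}
\item Theorem \ref{thm:main} also determines the directions of long flights. For continuous $u:S^{d-1}\to[0,1]$, apply the lower estimate with the weights $u$ and $1-u$. Since the total mass converges,
\[
\lim_{t\to\infty}t\int u(\theta)\,\PP\{[0,t\theta]\subset Q\}\,d\sigma(\theta)
=c_d\,\EE\sum\nolimits'_nw_n\int u\,d\sigma_{n^\perp}.
\]
In particular, the collision-free part of the Green--Kubo integral satisfies
\begin{multline*}
\lim_{T\to\infty}\frac1{\log T}\int_0^T\!\!\int\theta\otimes\theta\;\PP\{[0,t\theta]\subset Q\}\,d\sigma(\theta)\,dt\\
=\frac{c_d}{d-1}\,\EE\sum\nolimits'_nw_n\,(\mathrm{Id}-n\otimes n).
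\end{multline*}
Up to normalization, this matrix is the natural candidate for the superdiffusive covariance of an ergodic aperiodic Lorentz gas. We have not proved the corresponding limit theorem, which would require control of the motion after collisions.

\item Theorem \ref{thm:upper} is uniform in the radius. Consider balls of radius $\rho\le1$ centered at a stationary point process for which the distance from the origin to the nearest point has a finite $d$-th moment. Then $F(\xi\rho^{1-d})\le C/\xi$ for all $\xi>0$, with $C$ independent of $\rho$. So the free path lengths are tight in the Boltzmann--Grad scaling, and every limit law has a tail $O(1/\xi)$. This requires none of the equidistribution hypotheses under which \cite{MS24} proves convergence.
\end{enumerate}

\begin{thebibliography}{NSzV14}

\bibitem[B92]{B92} P. M. Bleher. Statistical properties of two-dimensional periodic Lorentz gas with infinite horizon. \textit{J. Stat. Phys.} \textbf{66} 315--373, (1992).

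\bibitem[BGW98]{BGW98} J. Bourgain, F. Golse and B. Wennberg. On the distribution of free path lengths for the periodic Lorentz gas. \textit{Comm. Math. Phys.} \textbf{190} 491--508, (1998).

\bibitem[D12]{D12} C. P. Dettmann. New horizons in multidimensional diffusion: the Lorentz gas and the Riemann hypothesis. \textit{J. Stat. Phys.} \textbf{146} 181--204, (2012).

\bibitem[D14]{D14} C. P. Dettmann. Diffusion in the Lorentz gas. \textit{Commun. Theor. Phys.} \textbf{62} 521--540, (2014).

\bibitem[GLPS88]{GLPS88} F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. \textit{J. Funct. Anal.} \textbf{76} 110--125, (1988).

\bibitem[GW00]{GW00} F. Golse and B. Wennberg. On the distribution of free path lengths for the periodic Lorentz gas II. \textit{ESAIM M2AN} \textbf{34} 1151--1163, (2000).

\bibitem[KS13]{KS13} A. S. Kraemer and D. P. Sanders. Embedding quasicrystals in a periodic cell: dynamics in quasiperiodic structures. \textit{Phys. Rev. Lett.} \textbf{111} 125501, (2013).

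\bibitem[KSS15]{KSS15} A. S. Kraemer, M. Schmiedeberg and D. P. Sanders. Horizons and free-path distributions in quasiperiodic Lorentz gases. \textit{Phys. Rev. E} \textbf{92} 052131, (2015).

\bibitem[M95]{M95} P. Mattila. \textit{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, (1995).

\bibitem[MS14]{MS14} J. Marklof and A. Str\"ombergsson. Free path lengths in quasicrystals. \textit{Comm. Math. Phys.} \textbf{330} 723--755, (2014).

\bibitem[MS24]{MS24} J. Marklof and A. Str\"ombergsson. Kinetic theory for the low-density Lorentz gas. \textit{Mem. Amer. Math. Soc.} \textbf{294}, (2024).

\bibitem[NSzV14]{NSzV14} P. N\'andori, D. Sz\'asz and T. Varj\'u. Tail asymptotics of free path lengths for the periodic Lorentz process: on Dettmann's geometric conjectures. \textit{Comm. Math. Phys.} \textbf{331} 111--137, (2014).

\bibitem[Sz08]{Sz08} D. Sz\'asz. Some challenges in the theory of (semi)-dispersing billiards. \textit{Nonlinearity} \textbf{21} T187--T193, (2008).

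\bibitem[SzV07]{SzV07} D. Sz\'asz and T. Varj\'u. Limit laws and recurrence for the planar Lorentz process with infinite horizon. \textit{J. Stat. Phys.} \textbf{129} 59--80, (2007).

\bibitem[W12]{W12} B. Wennberg. Free path lengths in quasi crystals. \textit{J. Stat. Phys.} \textbf{147} 981--990, (2012).

\end{thebibliography}
\end{document}
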